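# A short proof of rank universality for random matrices over $\mathbb F_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the rank of a random matrix over $\mathbb F_p$ with independent balanced entries has the same law as in the uniform model, up to an error that is exponentially small uniformly in $p$. This contains the rank distribution theorem of Luh, Meehan and Nguyen. The proof applies one elementary inequality, valid for every subspace, to one row at a time. The same inequality also gives their theorems on normal vectors, characteristic polynomials and eigenvalue-free matrices.

## 1. Introduction

Let $p$ be a prime and $0<\alpha\le 1/2$. A random vector or matrix over $\mathbb F_p$ is **$\alpha$-balanced** if its entries are independent and none takes any value with probability greater than $1-\alpha$. The entries need not be identically distributed. Assuming $\alpha\le1/2$ loses nothing, and it makes uniform entries balanced.

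Unless stated otherwise, the positive constants $c,C$ and all implied constants depend only on $\alpha$, and may change from line to line. We write $U$ for a uniformly random matrix of the same shape as $M$.

The rank distribution theorem of Luh, Meehan and Nguyen [LMN] is formula (1) below for i.i.d. entries, $d\le n^{c}$ and $p\le\exp(n^{c})$, with error $O(\exp(-n^{c'}))$. We prove the following stronger form.

**Theorem 1.** *Let $M$ be an $\alpha$-balanced $m\times n$ matrix over $\mathbb F_p$, where $p$ is any prime. For every $r$,*
$$|\mathbb P(\operatorname{rank}M\le r)-\mathbb P(\operatorname{rank}U\le r)|\le Ce^{-c\min(m,n)}.$$
*In particular, if $m=n$, then for all $0\le d\le n$,*
$$\mathbb P(\operatorname{rank}M=n-d)=\frac1{p^{d^2}}\,\frac{\prod_{i>d}(1-p^{-i})}{\prod_{i=1}^d(1-p^{-i})}+O(e^{-cn}).\tag{1}$$

The whole proof is in Sections 2 and 3. The other four main theorems of [LMN] follow from the next two results, which are proved in Sections 4 and 5. One constant in [LMN] needs correcting, as explained in Section 4.

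**Theorem 2.** *Let $M$ be an $\alpha$-balanced $(n-d)\times n$ matrix with $0\le d\le n/2$, and let $X\in\mathbb F_p^n$ be an independent $\alpha$-balanced vector.*

*(a) With probability at least $1-Cp^de^{-cn}$, every nonzero $w\in\ker M$ satisfies*
$$\max_a|\mathbb P_X(X\cdot w=a)-1/p|\le e^{-cn}.$$

*(b) The random subspaces $\ker M$ and $\ker U$ are within $Cp^{d+1}e^{-cn}$ in total variation.*

**Theorem 3.** *Let $M$ be an $\alpha$-balanced $n\times n$ matrix. Let $\phi_1,\dots,\phi_s\in\mathbb F_p[x]$ be distinct monic irreducible polynomials, and put $q_i=p^{\deg\phi_i}$ and $q_*=\max_i q_i$. If $q_*\le e^{c\sqrt n}$, then*
$$\mathbb P\big(\text{no }\phi_i\text{ divides }\det(x-M)\big)=\prod_{i=1}^s\prod_{j\ge1}(1-q_i^{-j})+O(e^{-cn/\log q_*}).$$
*Here the constants depend only on $\alpha$ and $s$.*

### Earlier proofs

For a fixed field, universality results go back to Charlap, Rees and Robbins [CRR] and Kahn and Komlós [KK]. Wood's moment method [W] and Lvov's replacement method [L] treat fixed $p$, but do not cover the range $p\le\exp(n^c)$.

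An exponential error uniform in $p$ is due to Maples [M]; see also Nguyen and Paquette [NP] and Nguyen and Wood [NW]. The simplest version I know is Eberhard's [E], which treats the nonsingularity probability and allows non-identical entries. These proofs sort the possible row spans into several classes. They combine a count of sparse normal vectors, a Littlewood–Offord inequality, a count of structured normal vectors, a sumset inequality, and the swapping argument of Kahn, Komlós and Szemerédi [KKS]. The proofs in [LMN] use inverse Littlewood–Offord theory, least common denominators and nets, or a counting theorem for additive relations.

For fixed $p$, Theorem 2(b) with i.i.d. entries is in [L], and the limit in Theorem 3 follows from Cheong and Yu [CY] or Shen [S]. A single linear $\phi$ is covered for all $p$ by [E].

### What is new

The statement of Theorem 1 is essentially known. The contribution is the proof, which has three steps.

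1. A balanced vector is closer to uniform modulo *every* subspace than a lazy version of it is, by a fixed factor $1-\beta$. The proof is a single translation in Fourier space.
2. So the probability of low rank can only increase if each row is replaced by a lazy row with probability $1-\beta$ and by an *exactly uniform* row with probability $\beta$. Matrices with many uniform rows are easy, and this gives the upper bound.
3. The lower bound follows from the upper bound and the same inequality.

There is no classification of subspaces, no count of normal vectors, no Littlewood–Offord or sumset theorem, and no case distinction on $p$. The price is that our exponent $c$ is of order $\alpha^3$, whereas [M, E] obtain order $\alpha$. This does not matter for [LMN], where $\alpha$ is fixed.

Several ideas are borrowed. Fourier comparison with a lazy vector comes from Halász [H], [KKS] and Tao and Vu [TV]. In characteristic zero, Hunter, Kwan, Sauermann and Sawhney [HKSS] proved such a comparison for all subspaces of large codimension, and Hunter, Kwan and Sauermann [HKS] used one recursively. Replacing rows one at a time is Lindeberg's method, used in this setting in [L]. The moments in Section 5 are those of [W, CY].

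## 2. The comparison inequality

Put
$$\beta=\alpha/100,\qquad\gamma=1-\beta.$$
For a subspace $W\le\mathbb F_p^n$, let $u(W)=|W|/p^n$.

**Lemma 4.** *For every $\alpha$-balanced $X\in\mathbb F_p^n$ there is a $\beta$-balanced $Y\in\mathbb F_p^n$, called its lazy version, such that for every subspace $W$ and every $a\in\mathbb F_p^n$,*
$$|\mathbb P(X\in a+W)-u(W)|\le\gamma\,\big(\mathbb P(Y\in W)-u(W)\big).$$

*Proof.* Let $(\zeta_1,\dots,\zeta_n)=X-X'$, where $X'$ is an independent copy of $X$. Then $\mathbb P(\zeta_j\ne0)\ge\alpha$. Independently for each $j$, let the $j$th entry of $Y$ be $\zeta_j$ with probability $1/4$ and $0$ otherwise. Then $Y$ is $\alpha/4$-balanced, hence $\beta$-balanced.

Write $\chi(t)=\exp(2\pi\sqrt{-1}\,t/p)$ and $\widehat X(v)=\mathbb E\chi(v\cdot X)$. Define
$$\theta_j(t)=1-\mathbb E\chi(t\zeta_j)=\tfrac12\mathbb E|1-\chi(t\zeta_j)|^2,\qquad \|v\|^2=\sum_j\theta_j(v_j).$$
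The number $1-\theta_j(t)$ is the squared modulus of a Fourier coefficient of the $j$th entry of $X$, so $0\le\theta_j\le1$. We use two properties of $\|\cdot\|$.

- We have $\|-v\|=\|v\|$ and $\|v+w\|\le\|v\|+\|w\|$. The latter follows from Minkowski's inequality and $|1-zz'|\le|1-z|+|1-z'|$ for $|z|=|z'|=1$.
- Every $v\neq0$ has a multiple with $\|tv\|\ge\sqrt\alpha$. Indeed, the average of $\|tv\|^2$ over $t\in\mathbb F_p$ is $\sum_{j:v_j\ne0}\mathbb P(\zeta_j\ne0)\ge\alpha$.

Let $f(v)=e^{-\|v\|^2/2}$, and write $f(S)=\sum_{v\in S}f(v)$ for a set $S$. Since $1-\theta/4\ge e^{-\theta/3}$ on $[0,1]$,
$$\begin{aligned}|\widehat X(v)|&=\prod_j(1-\theta_j(v_j))^{1/2}\le f(v),\\ \widehat Y(v)&=\prod_j(1-\theta_j(v_j)/4)\ge e^{-\|v\|^2/3}\ge(1+\|v\|^2/6)f(v).\end{aligned}\tag{2}$$

Put $\sigma=\sqrt\alpha/2$. Split $W^\perp\setminus\{0\}$ into the set $S$ where $\|v\|<\sigma$ and the set $L$ where $\|v\|\ge\sigma$. We claim that
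$$f(S)\le3f(L).\tag{3}$$
This is trivial if $S$ is empty. Otherwise take $v_0\in S$, and let $w$ be the first of $v_0,2v_0,3v_0,\dots$ with $\|w\|\ge2\sigma$. By the two properties, $w$ exists and $\|w\|<3\sigma$. Thus $\sigma<\|w+v\|<4\sigma$ for all $v\in S$. So $w+S\subseteq L$, and $f\ge e^{-2\alpha}>1/3$ on $w+S$. Hence $f(L)\ge|S|/3\ge f(S)/3$, proving (3).

By (2) and (3),
$$\sum_{v\in S\cup L}\widehat Y(v)\ \ge\ f(S\cup L)+\frac{\alpha}{24}f(L)\ \ge\ \Big(1+\frac\alpha{96}\Big)f(S\cup L)\ \ge\ \gamma^{-1}\sum_{v\in S\cup L}|\widehat X(v)|.$$
The lemma now follows from the Fourier inversion formula
$$\mathbb P(X\in a+W)-u(W)=u(W)\sum_{v\in W^\perp\setminus\{0\}}\chi(-v\cdot a)\widehat X(v)$$
and the same formula for $Y$ with $a=0$. ∎

We also use Odlyzko's observation [O] that every $\beta$-balanced vector $Y$ satisfies
$$\mathbb P(Y\in W)\le\gamma^{\,n-\dim W}.\tag{4}$$
To see this, choose $\dim W$ coordinates that determine an element of $W$, and condition on them. Each remaining coordinate must then take one prescribed value.

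## 3. Proof of Theorem 1

By transposing, assume $m\le n$. Fix $r$, and write $\Phi(A)=\mathbb P(\operatorname{rank}A\le r)$ for a random $m\times n$ matrix $A$.

**Matrices with many uniform rows.** If $A$ is $\beta$-balanced and $k$ of its rows are uniform, then
$$\Phi(U)-2^{-k}\le\Phi(A)\le\Phi(U)+\gamma^k/\beta.\tag{5}$$
Indeed, condition on the other $m-k$ rows, and let $V$ be their span. By $GL_n$-invariance, the conditional probability of rank at most $r$ depends only on $\dim V$. It cannot increase when $V$ is enlarged. If $\lambda$ is its value for $\dim V=m-k$, then
$$\lambda\le\Phi(A)\le\lambda+\mathbb P(\dim V<m-k).$$
Exposing the $m-k$ rows in turn and using (4), the last probability is at most $\sum_{j>k}\gamma^j\le\gamma^k/\beta$. For $A=U$ it is at most $\sum_{j>k}p^{-j}\le 2^{-k}$, so $\lambda\le\Phi(U)\le\lambda+2^{-k}$. This proves (5).

**Replacing one row.** Let $A$ have independent rows, and choose a row that is $\alpha$-balanced. Form $A^{\rm lazy}$ and $A^{\rm unif}$ by replacing this row with its lazy version and with a uniform row, respectively, independently of the other rows.

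Fix the other rows. The set of values of the chosen row that give rank at most $r$ is either empty, or the span of the other rows, or all of $\mathbb F_p^n$. Applying Lemma 4 in the last two cases and averaging gives
$$|\Phi(A)-\Phi(A^{\rm unif})|\le\gamma\,\big(\Phi(A^{\rm lazy})-\Phi(A^{\rm unif})\big).\tag{6}$$

**Upper bound.** One half of (6) says that
$$\Phi(A)\le\gamma\,\Phi(A^{\rm lazy})+\beta\,\Phi(A^{\rm unif}).$$
Apply this to each row of $M$ in turn, and then apply (5) to each resulting matrix:
$$\Phi(M)\le\sum_{k=0}^m\binom mk\beta^k\gamma^{m-k}\Big(\Phi(U)+\frac{\gamma^k}\beta\Big)=\Phi(U)+\frac{(1-\beta^2)^m}{\beta}.$$

**Lower bound.** Use the upper bound with $\beta$ in place of $\alpha$. It shows that every $\beta$-balanced $m\times n$ matrix $A$ satisfies
$$\Phi(A)\le b:=\Phi(U)+\varepsilon,\qquad\text{where }\ \varepsilon=\tau^{-1}e^{-\tau^2m},\quad\tau=\beta/100.$$
Let $M_j$ be $M$ with its first $j$ rows replaced by uniform rows, and put $g_j=b-\Phi(M_j)$. Apply (6) to row $j+1$ of $M_j$. Since $M_j^{\rm lazy}$ is $\beta$-balanced,
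$$g_j-g_{j+1}=\Phi(M_{j+1})-\Phi(M_j)\le\gamma\big(b-\Phi(M_{j+1})\big)=\gamma g_{j+1}.$$
Thus $g_j\le(2-\beta)g_{j+1}$. Also $g_k\le2^{-k}+\varepsilon$ by (5). Therefore
$$\Phi(U)-\Phi(M)\le g_0\le(2-\beta)^k(2^{-k}+\varepsilon)\le(1-\beta/2)^k+2^k\varepsilon.$$
For $k=\lfloor\tau^2m\rfloor$, both terms are $O(e^{-cm})$. This proves the first assertion.

Finally, the number of $n\times n$ matrices of rank $r$ is $\prod_{i=0}^{r-1}(p^n-p^i)^2/(p^r-p^i)$. Hence
$$\mathbb P(\operatorname{rank}U=n-d)=\frac1{p^{d^2}}\,\frac{\prod_{i=d+1}^n(1-p^{-i})}{\prod_{i=1}^d(1-p^{-i})}\prod_{i=n-d+1}^n(1-p^{-i}).$$
This differs from the main term of (1) by $O(p^{-d^2-(n-d)})=O(2^{-n})$, so (1) follows. ∎

## 4. Normal vectors

*Proof of Theorem 2.* We may assume that $n$ is large. Let $W$ be the row span of $M$, and put
$$D=\max_a\left|\frac{\mathbb P_X(X\in a+W)}{u(W)}-1\right|.$$
We first show that, for $0\le d\le n/2+1$,
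$$\mathbb E\min(1,D)\le Cp^de^{-c_1n}\tag{7}$$
for some $c_1=c_1(\alpha)>0$.

Let $Y$ be the lazy version of $X$, and put $h=\mathbb P_Y(Y\in W)-u(W)$. Lemma 4 gives $h\ge0$ and $D\le|\ker M|\,h$. If $Z$ is an independent uniform row, then
$$\mathbb Eh=\mathbb E\operatorname{rank}\begin{pmatrix}M\\Z\end{pmatrix}-\mathbb E\operatorname{rank}\begin{pmatrix}M\\Y\end{pmatrix}.$$
Both matrices are $\beta$-balanced and have the same shape. So Theorem 1, summed over $r$, gives $\mathbb Eh\le Ce^{-2c_1n}$ for small enough $c_1$.

Since $\mathbb E|\ker U|\le1+p^d$, Markov's inequality and Theorem 1 also give
$$\mathbb P(|\ker M|>e^{c_1n})\le Cp^de^{-c_1n}.$$
Outside this event, $D\le e^{c_1n}h$. This proves (7).

(a) By (7), we have $D\le e^{-c_1n/2}$ with probability at least $1-Cp^de^{-c_1n/2}$. For nonzero $w\in\ker M$, the set $\{x:x\cdot w=a\}$ is a union of cosets of $W$ and has density $1/p$. Hence $|\mathbb P_X(X\cdot w=a)-1/p|\le D/p$.

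(b) As in [L], replace the rows of $M$ by uniform rows one at a time. Given the span $W'$ of the other rows, the kernel depends only on the class of the current row in $\mathbb F_p^n/W'$. By (7) with $d+1$ in place of $d$, each replacement changes the law of the kernel by at most $Cp^{d+1}e^{-c_1n}$ in total variation. Sum over the rows. ∎

**The statements in [LMN].** That paper uses columns where we use rows. In its range, $p^{d+1}=e^{o(n)}$, so part (a) gives its theorem on non-structure of normal vectors.

For its theorem on uniformity of normal vectors, take $d=1$ and condition on full rank. This event has probability at least $1/2$ for $U$. By (b), a uniformly chosen nonzero $w\in\ker M$ is then within $O(e^{-cn})$ in total variation of a uniform vector of $\mathbb F_p^n$. This gives the three assertions of that theorem.

- We have $\mathbb P(w_i=0)=1/p+O(e^{-cn})$.
- For $i\ne j$, some multiple of $w$ has $i$th entry $a$ and $j$th entry $1$ with probability $(p-1)/p^2+O(e^{-cn})$. The value $1/p$ printed in [LMN] is correct after conditioning on $w_j\neq0$. The correction is necessary, because these $p$ events partition $\{w_j\ne0\}$.
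- Let $n_a=\#\{i:w_i=a\}$ and $0<\delta<1$. By Chernoff's bound, $|n_a/n-1/p|\le\delta/p$ holds for all $a$ except with probability $2pe^{-\delta^2n/(3p)}+O(e^{-cn})$. When $\delta^{-2}p=o(n/\log n)$, this is at most $e^{-c\delta^2n/p}$ for large $n$. Here $c$ must depend on the fixed $\alpha$, since a column can vanish with probability $(1-\alpha)^{n-1}$.

## 5. The characteristic polynomial

In this section $M$ is an $\alpha$-balanced $n\times n$ matrix with rows $X_1,\dots,X_n$. Let $Y_1,\dots,Y_n$ be independent lazy versions of these rows.

**Lemma 5.** *There is $c_0=c_0(\alpha)>0$ with the following property. Let $T$ be a $k\times k$ matrix over $\mathbb F_p$, where $Q:=p^k\le e^{c_0\sqrt n}$. Let $N_T$ be the number of $n\times k$ matrices $B$ of rank $k$ with $MB=BT$. Then $\mathbb EN_T=1+O(e^{-cn})$.*

*Proof.* The case $k=0$ is trivial, so assume $Q\ge2$. For any $n\times k$ matrix $B$, put $y_i(B)=Q\,\mathbb P(Y_iB=0)$.

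Apply Lemma 4 to $W=\{x:xB=0\}$, for which $u(W)\ge1/Q$. It shows that $y_i(B)\ge1$ for every $B$. If $B$ has rank $k$, it also gives
$$|Q\,\mathbb P(X_iB=b)-1|\le\gamma\,(y_i(B)-1)\qquad\text{for all }b\in\mathbb F_p^k.$$
Multiplying over the rows, we get for such $B$
$$|Q^n\,\mathbb P(MB=BT)-1|\le\prod_{i=1}^n(\beta+\gamma y_i(B))-1.$$
The right side is nonnegative for all $Q^n$ matrices $B$, and the proportion of them with rank less than $k$ is at most $Qp^{-n}$. Therefore
$$|\mathbb EN_T-1|\le Qp^{-n}+R-1,\qquad\text{where }R=Q^{-n}\sum_B\prod_{i=1}^n(\beta+\gamma y_i(B)).\tag{8}$$

Let $I\subseteq\{1,\dots,n\}$ contain each index independently with probability $\beta$. A uniform $B$ annihilates a given space of row vectors of dimension $\rho$ with probability $Q^{-\rho}$. So expanding the product in (8) gives
$$R=\mathbb E\,Q^{\Delta},\qquad\text{where }\Delta=n-|I|-\operatorname{rank}(Y_i:i\notin I).$$
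The number $\Delta$ counts the vectors in the list $(Y_i)_{i\notin I}$ that lie in the span of their predecessors. Exposing them in turn and using (4),
$$\mathbb E[Q^\Delta\mid I]\le\prod_{j\ge1}(1+Q\gamma^{|I|+j})\le1+\gamma^{|I|}\,\Pi,\qquad\text{where }\Pi=\prod_{j\ge1}(1+Q\gamma^j).$$
The second inequality follows by expanding the product.

The factors of $\Pi$ with $j\le\beta^{-1}\log Q$ are each at most $2Q$, and the remaining factors have product at most $e^{1/\beta}$. Hence $\log\Pi=O(\log^2Q)$, and $\Pi\le e^{\beta^2n/2}$ if $c_0$ is small enough. Since $\mathbb E\gamma^{|I|}=(1-\beta^2)^n$, we get $R-1\le e^{-\beta^2n/2}$. Now apply (8). ∎

*Proof of Theorem 3.* We use truncated inclusion–exclusion. For $q\ge2$, define
$$H_{q,k}(z)=\prod_{j=0}^{k-1}(z-q^j),\qquad a_{q,k}=\prod_{j=1}^k\frac1{1-q^j}.$$
Then $|a_{q,k}|\le4q^{-k(k+1)/2}$, and Euler's identity [A, Corollary 2.2] states that
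$$\sum_{k\ge0}a_{q,k}=\prod_{j\ge1}(1-q^{-j}).$$
By induction on $\ell$,
$$P_{q,\ell}(z):=\sum_{k=0}^{\ell}a_{q,k}H_{q,k}(z)=\prod_{j=1}^\ell\frac{z-q^j}{1-q^j}.$$
It follows that, for $z\in\{1,q,q^2,\dots\}$,
$$|P_{q,\ell}(z)-\mathbf 1_{z=1}|\le|a_{q,\ell}|\,H_{q,\ell}(z).\tag{9}$$
Indeed, the left side vanishes for $z\le q^\ell$, and for larger $z$ the two products can be compared factor by factor.

Regard $\mathbb F_p^n$ as an $\mathbb F_p[x]$-module with $x$ acting as $M$. Then $\ker\phi_i(M)$ is a vector space over the field $E_i=\mathbb F_p[x]/(\phi_i)$, so its size $z_i$ is a power of $q_i$. Moreover, $z_i=1$ exactly when $\phi_i\nmid\det(x-M)$.

Let $T$ represent multiplication by $x$ on $G=\bigoplus_iE_i^{k_i}$. Then $N_T$ counts the injective module maps $G\to\mathbb F_p^n$. Since the $\phi_i$ are pairwise coprime, such a map is a tuple of injective $E_i$-linear maps $E_i^{k_i}\to\ker\phi_i(M)$. Thus $N_T=\prod_iH_{q_i,k_i}(z_i)$.

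Put $\ell_i=\lfloor c_0\sqrt n/(s\log q_i)\rfloor$. If $q_*\le e^{c_0\sqrt n/s}$, then every $\ell_i\ge1$, and so
$$\eta:=\max_iq_i^{-\ell_i^2/2}\le\exp\Big(-\frac{c_0^2n}{8s^2\log q_*}\Big).$$
By Lemma 5,
$$\mathbb E\prod_iH_{q_i,k_i}(z_i)=1+O(e^{-cn})\qquad\text{whenever }0\le k_i\le\ell_i\text{ for all }i.\tag{10}$$
By (9),
$$\Big|\prod_iP_{q_i,\ell_i}(z_i)-\prod_i\mathbf 1_{z_i=1}\Big|\le\prod_i\big(1+|a_{q_i,\ell_i}|H_{q_i,\ell_i}(z_i)\big)-1.$$
By (10), the right side has expectation $O(\eta)$, where constants may now depend on $s$. Expanding $\prod_iP_{q_i,\ell_i}(z_i)$ and using (10) again,
$$\mathbb P(z_1=\dots=z_s=1)=\prod_i\sum_{k=0}^{\ell_i}a_{q_i,k}+O(e^{-cn}+\eta).$$
Extending each sum to infinity costs $O(\eta)$, and Euler's identity finishes the proof. ∎

**The statements in [LMN].** Their divisibility theorem is the case $s=1$ with error $O(\exp(-cn^{1-\epsilon}/p^2))$. It assumes $C_\phi\le p\le n^{(1-\epsilon)/2}$, where $0<\epsilon<1$ is fixed and $C_\phi$ depends only on $\deg\phi$. Take $C_\phi=\deg\phi$. Then $\log q_*\le p\log p$, which is $o(\sqrt n)$ and at most $p^2$. So Theorem 3 applies and gives a smaller error. For fixed degree, it also extends the range of $p$ to $e^{c\sqrt n}$.

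For their theorem on eigenvalue-free matrices, fix $p$ and apply Theorem 3 to the $p$ polynomials $x-a$. This gives
$$\lim_{n\to\infty}\mathbb P(M\text{ has no eigenvalue in }\mathbb F_p)=\prod_{j\ge1}(1-p^{-j})^p,$$
which tends to $1/e$ as $p\to\infty$.
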